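\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{note}[theorem]{Note}
\newtheorem*{plan}{Plan of proof}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\RigSH}{\mathrm{RigSH}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\B}{\mathbb B}
\newcommand{\U}{\mathbb U}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

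\title[A connectivity theorem for rigid analytic motives]{A stable connectivity theorem for rigid analytic motives over a non-archimedean field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F. Morel proved that over a field $\mathbb A^1$-localisation preserves connective sheaves of spectra. J. Ayoub constructed a motivic homotopy theory of rigid analytic varieties, with the unit disc in the role of the affine line. We prove the analogue of Morel's theorem in that theory. Over a non-archimedean field $K$ of residue characteristic zero it holds integrally and without transfers. In residue characteristic $p$ it holds in $\RigSH(K)[1/p]$.

We deduce this from the fact that in both cases all motivic sheaves are overconvergent. We also show that integral overconvergence fails over every discretely valued field of positive residue characteristic.
\end{abstract}

\maketitle

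\tableofcontents

\section{Introduction}

Recall that by a theorem of F. Morel~\cite{Mor}, the $\mathbb A^1$-localisation of a connective Nisnevich sheaf of spectra over a field is again connective. This is what allows one to describe the homotopy $t$-structure by homotopy sheaves. The statement is not formal: J. Ayoub~\cite{Ay06} showed that it fails over bases of dimension two.

In~\cite{Ay15} Ayoub constructed motivic categories of rigid analytic varieties, and the theory was developed further by J. Ayoub, M. Gallauer and A. Vezzani~\cite{AGV}. To our knowledge, the question whether Morel's theorem holds for these categories has remained open. The closest results are the following. Ayoub~\cite[Chapter 2]{Ay15} proved analogues of Voevodsky's theorems for homotopy invariant presheaves which have transfers and are assumed to be overconvergent. Vezzani~\cite{Vez} compared rigid and overconvergent motives in the \'etale topology with rational coefficients. P. Scholze~\cite{Sch} built a theory in the arc topology, where only valuations of rank one occur.

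Morel first proves his theorem at generic points, and then reaches the other points by Gabber's presentation lemma. In rigid geometry the first step works at valuations of rank one. The second does not carry over, since the formal models of a smooth rigid variety are usually singular. We show instead that the stalk at a valuation of higher rank \emph{equals} the stalk at its rank one generisation, provided there is no wild ramification.

\section{The main theorem and its reduction to four groups of statements}

Throughout, $K$ is a field complete for a non-trivial valuation of rank one, and $\pi\in K$ satisfies $0<|\pi|<1$. We write $p$ for the characteristic exponent of the residue field, so $p=1$ in residue characteristic zero. Valuations are written multiplicatively. Rigid spaces are those of~\cite{AGV}; their points are valuations of arbitrary rank. We abbreviate ``quasi-compact and quasi-separated'' to qcqs.

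\begin{notation}\rm
For a rigid space $S$, let $\Shv(S)$ be the $\infty$-category of Nisnevich sheaves of spectra on smooth rigid $S$-spaces. Let $\B^1=\{|t|\leq1\}$ and $\U=\{|t|=1\}$. The $\B^1$-invariant sheaves form the subcategory $\RigSH^{\eff}(S)$, with localisation functor $L$. Inverting $\T=(\U,1)$ gives $\RigSH(S)$. In all three categories $X_+$ denotes the object defined by a smooth $X$.

If $F$ belongs to $\RigSH^{\eff}(K)$ or $\RigSH(K)$ and $S$ is any rigid space over $K$, we write $F_S$ for the inverse image and $F(S)=\map(\mathbf 1_S,F_S)$ for its spectrum of sections.
\end{notation}

A sheaf is \emph{connective} if its negative homotopy sheaves vanish. Connective sheaves are generated under colimits by the $X_+$, so they are preserved by the inverse image functors between the categories $\Shv(S)$. For $E\in\RigSH(K)$, let $\underline\pi_i(E)_n$ be the Nisnevich sheaf associated with $X\mapsto\pi_i(E\wedge\T^n)(X)$. Let $\RigSH(K)[1/p]_{\geq0}$ be the subcategory generated under colimits and extensions by the objects $X_+\wedge\T^n[1/p]$, $n\in\Z$.

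\begin{definition}\rm
A \emph{test field} is a valued field extension $M$ of $K$ of finite transcendence degree, such that each value in $|M^*|$ exceeds some power of $|\pi|$. Its rank is finite. We write $M^+$, $M^h$ and $\widehat M$ for its valuation ring, henselisation and completion. Put
\[s_M=\Spa(\widehat M,\widehat M^+).\]
This space is a finite chain, whose points are the non-trivial coarsenings of the valuation. We denote its closed point by $x_M$ and its open point, which has rank one, by $\eta_M$.
\end{definition}

\begin{definition}\rm
A henselian valued field $M$ is \emph{tame} if each finite extension of $M$ has separable residue extension, ramification index prime to $p$, and no defect.
\end{definition}

If $p=1$, every henselian test field is tame. Being henselian and being tame both pass to coarsenings of the valuation; see~\cite[Section 3]{K16}.

\begin{theorem}\label{main}
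The following holds.
\begin{enumerate}
\item If $p=1$, then $LE$ is connective for every connective $E\in\Shv(K)$.
\item For any $K$, an object $E$ of $\RigSH(K)[1/p]$ lies in $\RigSH(K)[1/p]_{\geq0}$ if and only if $\underline\pi_i(E)_n=0$ for all $i<0$ and $n\in\Z$.
\item For any $K$, the spectrum $(LE)(s_M)$ is connective for every connective $E\in\Shv(K)$ and every tame test field $M$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $p=1$. The standard $t$-structure of $\Shv(K)$ restricts to $\RigSH^{\eff}(K)$. Thus the homotopy sheaves of a $\B^1$-invariant sheaf of spectra have $\B^1$-invariant cohomology. Sheaves of abelian groups with $\B^1$-invariant cohomology are closed under kernels and cokernels.
\end{corollary}

\begin{proof}
Let $F$ be $\B^1$-invariant. By Theorem~\ref{main}(1) the map $L\tau_{\geq0}F\to F$ factors through $\tau_{\geq0}F$. Hence $\tau_{\geq0}F$ is a retract of $L\tau_{\geq0}F$, and so it is $\B^1$-invariant. This proves the first assertion, and the other two follow from it.
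\end{proof}

In addition, we have the following overconvergence theorem.

\begin{theorem}\label{oc}
Let $M$ be a henselian test field. The map $F(s_M)\to F(\eta_M)$ is an equivalence in each of the following cases:
\begin{enumerate}
\item $M$ is tame, and $F$ belongs to $\RigSH^{\eff}(K)$ or $\RigSH(K)$;
\item $F$ belongs to $\RigSH(K)[1/p]$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{wild}
If $K$ is discretely valued and $p>1$, there are $F\in\RigSH^{\eff}(K)$ and a henselian test field $M$ of rank two such that $F(s_M)\to F(\eta_M)$ is not an equivalence.
\end{proposition}

\begin{note}\rm
We do not decide whether Theorem~\ref{main}(1) holds for $p>1$. By Proposition~\ref{wild}, it cannot in general be deduced from overconvergence.
\end{note}

The proof uses four groups of statements:
\begin{enumerate}
\item known properties of rigid analytic motives;
\item known results of valuation theory;
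\item connectivity over fields of rank one;
\item vanishing of sections supported at a closed point of higher rank.
\end{enumerate}
Most of the work lies in the fourth group.

\subsection{Group 1}

A rigid space $S$ is a \emph{weak limit} of a cofiltered system $(S_i)$ if $|S|\to\lim|S_i|$ is a homeomorphism and, at each point of $S$, the residue fields of its images have dense union in its residue field.

\begin{theorem}\label{agv}(see \cite[Sections 2.2, 2.4 and 2.8]{AGV})
\begin{enumerate}
\item If $S$ is qcqs, the objects $X_+$ with $X$ smooth and qcqs over $S$ are compact in $\Shv(S)$, $\RigSH^{\eff}(S)$ and $\RigSH(S)$.
\item Equivalences and connectivity in $\Shv(K)$ are detected on stalks. If $E\in\Shv(K)$ is connective and $X$ is smooth and qcqs of dimension $d$, then $E(X)$ is $(-d)$-connective.
\item (Continuity.) Let $C$ and $F$ both belong to $\RigSH^{\eff}(K)$ or both to $\RigSH(K)$, with $C$ compact. If $S$ is a weak limit of qcqs spaces $S_i$ over $K$, then
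\[\colim_i\map(C_{S_i},F_{S_i})\simeq\map(C_S,F_S).\]
\item Analytification defines a symmetric monoidal functor $\mathrm{SH}(M)\to\RigSH(s_M)$ for every test field $M$.
\end{enumerate}
\end{theorem}

\begin{note}\label{stalks}\rm
By continuity, the Nisnevich stalk of such an $F$ at a point of a smooth $K$-affinoid is its value on the completed henselisation of the residue field; see~\cite[Section 2.8]{AGV}. The affinoid coordinates generate a dense subfield of that residue field. So every stalk has the form $F(s_M)$ with $M$ a henselian test field.
\end{note}

\subsection{Group 2}

The following results are due to F.-V. Kuhlmann, the first in part jointly with M. Pank and P. Roquette. For $p=1$ they are classical.

\begin{theorem}\label{val}
Let all valuations be non-trivial, of residue characteristic exponent $p$.
\begin{enumerate}
\item (\cite{KPR}, \cite[Section 3]{K16}) A henselian field has a separable algebraic extension $M'$, all of whose finite subextensions have $p$-power degree, such that the perfect closure of $M'$ is tame and contains $M'$ as a dense subfield.
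\item (\cite[Lemma 3.7]{K16}) Let $N$ be relatively algebraically closed in a tame field $M$, with algebraic residue extension. Then $N$ is tame, the two residue fields are equal, and $|M^*|/|N^*|$ is torsion-free.
\item (\cite[Theorem 1.1]{K10}) Let $N$ be a finitely generated valued extension of a tame field $N_0$, of transcendence degree equal to the rational rank of $|N^*|/|N_0^*|$. Then $N^h$ has no proper finite immediate extension.
\item (\cite[Theorem 1.3]{K19}) Let $N$ be a finitely generated immediate extension of a tame field $N_0$, of transcendence degree one. Then $N^h=N_0(y)^h$ for some $y\in N^h$.
\end{enumerate}
\end{theorem}

Here an extension is \emph{immediate} if it changes neither the value group nor the residue field.

\subsection{Group 3}

\begin{proposition}\label{rankone}
Let $H$ be a complete extension of $K$ of rank one.
\begin{enumerate}
\item If $E\in\Shv(H)$ is connective, then $\map(\T^j,LE)$ is connective for all $j\geq0$.
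\item If $E\in\RigSH(H)[1/p]_{\geq0}$, then $E(H)$ is connective.
\end{enumerate}
\end{proposition}

\subsection{Group 4}

Let $F$ belong to $\RigSH^{\eff}(K)$ or $\RigSH(K)$. For a test field $M$ of rank at least two, put
\[D_F(M)=\fib\big(F(s_M)\to F(s_M-\{x_M\})\big).\]
This is a covariant functor on extensions of test fields of the same rank.

\begin{theorem}\label{van}
Let $M$ be a henselian test field of rank at least two. Then $D_F(M)=0$ in each of the two cases of Theorem~\ref{oc}.
\end{theorem}

\subsection{Reduction of the main theorem}

\begin{proof}[Proof of Theorems~\ref{oc} and~\ref{main}, given Groups 3 and 4]
If $M$ has rank at least two, then $s_M-\{x_M\}$ is the space attached to the same field with the next coarser valuation. That valuation is henselian, and it is tame if $M$ is. So Theorem~\ref{oc} follows from Theorem~\ref{van} by induction on the rank.

Let $E\in\Shv(K)$ be connective and let $M$ be tame. Write $H$ for $\widehat M$ with its valuation of rank one. Inverse image commutes with $L$, so
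\[(LE)(s_M)\simeq(LE)(\eta_M)\simeq(L(E_H))(H).\]
This is connective by Proposition~\ref{rankone}(1), which proves Part (3) of Theorem~\ref{main}. Part (1) follows by Note~\ref{stalks}, since for $p=1$ all henselian test fields are tame.

Let $E\in\RigSH(K)[1/p]_{\geq0}$. By Theorem~\ref{oc}(2) and Proposition~\ref{rankone}(2), all stalks of all the $E\wedge\T^n$ are connective. This is one implication of Part (2).

Conversely, suppose that the negative homotopy sheaves of $E$ vanish. Consider the truncation sequence $E_{\geq0}\to E\to E_{<0}$ for the $t$-structure with connective part $\RigSH(K)[1/p]_{\geq0}$. The sheaves $\underline\pi_i(E_{<0})_n$ vanish for $i\geq0$ by definition, and for $i<0$ by the first implication. So $E_{<0}=0$ by Theorem~\ref{agv}(2).
\end{proof}

\section{Connectivity over a field of rank one}

The case $j=0$ below is the argument for Morel's weak connectivity theorem~\cite{Mor}.

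\begin{proof}[Proof of Proposition~\ref{rankone}]
(1) Let $\Delta^n=\{\sum t_i=1\}\subset\B^{n+1}$. By Theorem~\ref{agv}(1), sections over qcqs spaces commute with all colimits of sheaves of spectra. Hence the singular complex $X\mapsto|E(X\times\Delta^\bullet)|$ is a sheaf on such spaces. It is $\B^1$-invariant and $\B^1$-equivalent to $E$, so it equals $LE$. The $n$th quotient of the skeletal filtration of $|E(\Delta^\bullet)|$ is the $n$-fold suspension of a retract of $E(\Delta^n)$. It is connective by Theorem~\ref{agv}(2). This settles $j=0$.

We now use induction on $j$, for all $H$ at once. Put $G(X)=\map(X_+\wedge\T^{j-1},LE)$. For a monic polynomial $f\in H^+[t]$ with $|f(0)|=1$, let
\[W_f=\{|f|=1\}\subset\B^1,\qquad U_f=W_f\cap\U.\]
Then $\B^1=\U\cup W_f$. The unit section and $\B^1$-invariance give $G(\U)\simeq G(\B^1)\oplus\map(\T^j,LE)$. So the Mayer--Vietoris square yields
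\[G(U_f)\simeq G(W_f)\oplus\map(\T^j,LE).\]
In particular $\map(\T^j,LE)\to\colim_fG(U_f)$ is injective on homotopy groups.

The intersection of the $U_f$ is the Gauss point, whose completed residue field $H'$ has rank one. By continuity the colimit equals $\map(\T^{j-1},L(E_{H'}))$. This is connective by the induction hypothesis.

(2) The functor $E\mapsto E(H)$ is exact and preserves colimits, so it suffices to treat the generators. Before inverting $p$, their sections are
\[\colim_j\ \map_{\RigSH^{\eff}(H)}\big(\T^j,L(X_+\wedge\T^{n+j})\big),\]
and these spectra are connective by (1).
\end{proof}

\section{Sections supported at the closed point}

Fix $F$ in $\RigSH^{\eff}(K)$ or $\RigSH(K)$, and write $D=D_F$. All test fields to which $D$ is applied have rank at least two. The first lemma lets us compute $D$ on neighbourhoods which shrink only along the support.

\begin{lemma}\label{support}
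Let $X$ be a qcqs rigid space over $K$, and let $x\in X$ have completed valued residue field $\widehat M$. Let $V\subset X$ be a quasi-compact open subset, and let $(U_i)$ be a cofiltered family of quasi-compact open neighbourhoods of $x$. Suppose that
\[\Big(\bigcap_iU_i\Big)-V=\{x\}.\]
Then $\colim_i\fib\big(F(U_i)\to F(U_i\cap V)\big)\simeq D(M)$.
\end{lemma}

\begin{proof}
Put $\Phi(U)=\fib(F(U)\to F(U\cap V))$. The space $s_M$ consists of the generisations of $x$, and it is the weak limit of all quasi-compact open neighbourhoods $U$ of $x$. The hypothesis gives $s_M\cap V=s_M-\{x_M\}$. So $\colim_U\Phi(U)\simeq D(M)$ by continuity.

Fix such a $U$. By compactness of the constructible topology, $U_i\subset U\cup V$ for all small enough $U_i$. For these, $\Phi(U_i)\to\Phi(U_i\cap U)$ is an equivalence by Mayer--Vietoris. Now take the colimit over $i$, and then over $U$.
\end{proof}

\begin{lemma}\label{union}
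\begin{enumerate}
\item If $M$ is a filtered union of test fields $M_i$ of the same rank as $M$, then $D(M)\simeq\colim D(M_i)$.
\item The map $D(M)\to D(M^h)$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is continuity. For (2), write $M^h$ as a filtered union of finite extensions $N$ such that $N^+$ is a local ring of an \'etale $M^+$-algebra, with trivial residue extension. Since $\Spec M^+$ is finite, $N^+$ is itself \'etale over $M^+$. So $s_N\to s_M$ comes from an \'etale map of formal models which is an isomorphism over the closed point. Nisnevich excision gives $D(M)\simeq D(N)$, and we apply (1).
\end{proof}

We now treat the two kinds of transcendental extension that we shall meet.

\begin{lemma}\label{monomial}
Let $K_1$ be a test field of rank one. Let $M=K_1(z_1,\dots,z_m)$ be a test field of rank at least two, in which the $|z_i|$ are rationally independent modulo $|K_1^*|$. Then $D(M)=0$.
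\end{lemma}

\begin{proof}
We work over $\widehat K_1$. By a monomial we mean an expression $cz^a$ with $c\in K_1^*$ and $a\in\Z^m$. Every element of $|M^*|$ is the value of a monomial. Choose a monomial $\mu_0$ with $|\mu_0|<1$ whose value lies in the smallest non-trivial convex subgroup of $|M^*|$. Choose $n$ with $|\pi^nz_i^{\pm1}|\leq1$ for all $i$.

Let $P$ range over the finite sets of monomials of value at most $1$ which contain $\mu_0$ and all the $\pi^nz_i^{\pm1}$. In the analytic torus put
\[U_P=\{|\mu|\leq1\text{ for all }\mu\in P\},\qquad V=\{|\mu_0|\geq1\}.\]
The valuation of $M$ is a point $x$ of every $U_P-V$.

We claim that it is the only such point. Let $w$ be one. If a monomial $\mu$ has $|\mu|<1$, then $|\mu^l|\leq|\mu_0|$ for some $l>0$, by the choice of $\mu_0$. Hence $|\mu^l|_w\leq|\mu_0|_w<1$. If $|\mu|=1$, then $|\mu|_w=1$. So $w$ and $x$ order the monomials in the same way. The terms of a Laurent polynomial have distinct values at $x$, so its value at either point is that of the same largest term. Thus $w=x$.

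By Lemma~\ref{support}, applied inside one of the $U_P$,
\[D(M)\simeq\colim_P\fib\big(F(U_P)\to F(U_P\cap V)\big).\]
Since $M$ has rank at least two, $\mu_0$ has value $1$ at the rank one generisation of $x$. So $U_P\cap V$ is non-empty. Thus $U_P\cap V\subset U_P$ is an inclusion of non-empty polytopal domains, and all the fibres vanish by Proposition~\ref{polytope}.
\end{proof}

The valuation theory in the next proof goes back to I. Kaplansky~\cite{Kap}.

\begin{lemma}\label{immediate}
Let $N$ be a tame test field, and let $M=N(y)$ be an immediate transcendental extension. Then $D(N)\simeq D(M)$.
\end{lemma}

\begin{proof}
For $a\in N$ choose $c_a\in N^*$ with $|c_a|=|y-a|$. Consider the relative disc
\[B_a=\{|t-a|\leq|c_a|\}\cong\B^1\times s_N.\]
The assignment $t\mapsto y$ defines a point $x$ which lies over $x_N$ and belongs to all the $B_a$. If $|c_b|\leq|c_a|$, then $B_b\subset B_a$, so the discs are nested.

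First we show that no element $\beta$ algebraic over $N$ satisfies $|\beta-a|\leq|c_a|$ for all $a$. Suppose there is one. The field $N(\beta)$ has degree prime to $p$ over its maximal unramified subextension, so there is $\lambda\in N(\beta)^+$ with $\Tr\lambda=1$. Put $b=\Tr(\lambda\beta)\in N$. Since $N$ is henselian, conjugate elements have the same value. So for all $a$ we have
\[|b-a|=|\Tr(\lambda(\beta-a))|\leq|c_a|,\qquad\text{and hence}\qquad|y-b|\leq|y-a|.\]
But $M/N$ is immediate, so some $a\in N$ satisfies $|y-a|<|y-b|$. This is a contradiction.

Now let $f\in N[t]$ be non-zero. By the previous step there is $a$ such that $|\beta-a|>|c_a|$ for every root $\beta$ of $f$. Factoring $f$, we obtain
\[f(t)=f(a)\Big(1+\sum_{j\geq1}e_j\Big(\frac{t-a}{c_a}\Big)^j\Big),\qquad e_j\in N,\quad|e_j|<1.\]
So $f$ has value $|f(a)|$ at every point of $B_a$ lying over $x_N$. Points of a disc are determined by their values on polynomials. Hence $x$ is the only point of $\bigcap B_a$ over $x_N$.

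Apply Lemma~\ref{support}, with $V$ the preimage of $s_N-\{x_N\}$. By $\B^1$-invariance, $D(N)$ maps by an equivalence to each term of the resulting colimit.
\end{proof}

\section{Reducing Theorem~\ref{van} to the tame case}

We show that the first case of the theorem implies the second. This is a standard use of transfers; compare~\cite[Appendix B]{LYZ}. We may assume that $p>1$.

\begin{lemma}\label{transfer}
Let $F\in\RigSH(K)[1/p]$, let $M$ be a henselian test field, and let $N/M$ be a finite separable extension of $p$-power degree. Then $D(M)\to D(N)$ is injective on homotopy groups.
\end{lemma}

\begin{proof}
In $\mathrm{SH}(M)$ the composite $\mathbf 1\to(\Spec N)_+\to\mathbf 1$ of the transfer and the projection is the class of the trace form in $GW(M)$; see~\cite{Hoy}. Its rank is a power of $p$.

The field $M$ is not formally real: if $K$ has characteristic zero, then $1-8p$ is a square in $K$ by Hensel's lemma. So the elements of rank zero in $GW(M)$ are nilpotent, and the trace form is invertible in $GW(M)[1/p]$. Thus the projection has a section after inverting $p$.

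Since $M$ is henselian, the analytification of $\Spec N$ over $s_M$ is $s_N$. By Theorem~\ref{agv}(4), the map $(s_N)_+\to\mathbf 1$ has a section in $\RigSH(s_M)[1/p]$. This section induces compatible retractions on the sections of $F$ over $s_M$ and over $s_M-\{x_M\}$. So $D(M)\to D(N)$ has a retraction.
\end{proof}

Now let $M$ be henselian, and take $M'$ as in Theorem~\ref{val}(1). By Lemmas~\ref{transfer} and~\ref{union}(1), the map $D(M)\to D(M')$ is injective on homotopy groups. The field $M'$ has the same completion as its perfect closure, which is tame. So the first case gives $D(M')=0$, and therefore $D(M)=0$.

\section{The vanishing theorem for tame fields}

\begin{plan}\rm
We reach a tame field from a subfield of rank one in two stages.
\begin{itemize}
\item The first stage accounts for the value group. After it $D$ vanishes, by Lemma~\ref{monomial}.
\item The second stage is immediate. It does not change $D$, by Lemma~\ref{immediate}.
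\end{itemize}
This way of decomposing a valued field comes from work on local uniformisation; see~\cite{K10,K19,Tem}.
\end{plan}

\begin{proof}[Proof of Theorem~\ref{van} for tame $M$]
Choose elements $u_1,\dots,u_r$ of $M^+$ whose residues form a transcendence basis of the residue field of $M$ over that of $K$. Let $K_1$ be the relative algebraic closure of $K(u_1,\dots,u_r)$ in $M$. It has rank one, since $K(u_1,\dots,u_r)$ has the same value group as $K$. By Theorem~\ref{val}(2), the field $K_1$ is tame, it has the same residue field as $M$, and $|M^*|/|K_1^*|$ is torsion-free.

Choose $z_1,\dots,z_m\in M^*$ whose values form a basis of $(|M^*|/|K_1^*|)\otimes\mathbb Q$. Let $M_0$ be the relative algebraic closure of $K_1(z_1,\dots,z_m)$ in $M$. All fields between $K_1(z_1,\dots,z_m)$ and $M$ have the same rank.

\emph{Step 1: $D(M_0)=0$.} Let $N\subset M_0$ be a finite extension of $K_1(z_1,\dots,z_m)$. The group $|N^*|/|K_1^*|$ is finitely generated and torsion-free of rank $m$. Choose $w_1,\dots,w_m\in N$ whose values form a basis of it. Then $N$ is a finite immediate extension of $K_1(w_1,\dots,w_m)$. By Theorem~\ref{val}(3) these two fields have the same henselisation. Lemmas~\ref{union}(2) and~\ref{monomial} give $D(N)=0$. The field $M_0$ is the filtered union of such $N$, so $D(M_0)=0$ by Lemma~\ref{union}(1).

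\emph{Step 2: $D(M_0)\simeq D(M)$.} By Theorem~\ref{val}(2) the group $|M^*|/|M_0^*|$ is torsion-free. It is also torsion, so $M/M_0$ is immediate. Choose a transcendence basis $y_1,\dots,y_n$ of $M$ over $M_0$. Let $M_j$ be the relative algebraic closure of $M_0(y_1,\dots,y_j)$ in $M$. Then $M_n=M$, and every $M_j$ is tame by Theorem~\ref{val}(2).

Let $N\subset M_{j+1}$ be finitely generated and transcendental over $M_j$. By Theorem~\ref{val}(4), $N^h=M_j(y)^h$ for some $y$. Lemmas~\ref{union}(2) and~\ref{immediate} show that $D(M_j)\to D(N)$ is an equivalence. Taking the colimit over $N$, we get $D(M_j)\simeq D(M_{j+1})$. Hence $D(M)\simeq D(M_0)=0$.
\end{proof}

This completes the proofs of Theorems~\ref{van}, \ref{oc} and~\ref{main}.

\section{A sheaf which is not overconvergent}

In this section $K$ is discretely valued, $\pi$ is a uniformiser, and $p>1$. Valuations of rank one take real values. For a complete extension $H$ of $K$ of rank one, put
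\[d(H)=\inf_{t\in H}|t^p-\pi|.\]
For a smooth qcqs space $X$, let $X^\sigma$ be the set of points $y$ of its Berkovich space~\cite{Ber} with $d(\mathcal H(y))\geq\sigma$. Since $d$ can only decrease under field extensions, $X^\sigma$ is functorial in $X$. It is compact, because on an affinoid its complement is the union of the open sets $\{|g^p-\pi h^p|<\sigma|h|^p\}$.

\begin{lemma}\label{G}
Let $\sigma=0$ or $|p\pi|<\sigma<|\pi|$. Then $G_\sigma(X)=R\Gamma(X^\sigma,\Z)$ defines an object of $\RigSH^{\eff}(K)$.
\end{lemma}

\begin{proof}
Consider an elementary Nisnevich square, given by $U\subset X$ and $f\colon Y\to X$. On Berkovich spaces, $U$ is a closed subset, and $f$ induces a bijection $Y-f^{-1}U\to X-U$ preserving the completed residue fields. Excision for sheaf cohomology of compact pairs shows that $G_\sigma$ takes the square to a pullback. So $G_\sigma$ is a sheaf.

Next, the condition $d(H)\geq\sigma$ is inherited by the completion of $H(u)$ for the Gauss norm of any radius $r>0$. This is trivial for $\sigma=0$. Otherwise, suppose that $|g^p-\pi h^p|_r<\sigma|h|_r^p$ with $g=\sum g_iu^i$ and $h=\sum h_iu^i$ in $H[u]$. Then $|g|_r^p=|\pi||h|_r^p$. Choose $i$ with $|h_i|r^i=|h|_r$. The coefficient of $u^{ip}$ in $g^p-\pi h^p$ differs from $g_i^p-\pi h_i^p$ by an element of value at most $|p\pi||h_i|^p$. So $|(g_i/h_i)^p-\pi|<\sigma$, a contradiction.

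The fibre of $(X\times\B^1)^\sigma\to X^\sigma$ over $y$ is a closed subset of the Berkovich disc over $\mathcal H(y)$, containing the origin. Let $z$ be one of its points. The path from $z$ to the Gauss point consists of images of Gauss points over $\mathcal H(z)$ centred at $t(z)$. So this path lies in the fibre, and the usual contraction of the disc contracts the fibre. The Vietoris--Begle theorem now gives $\B^1$-invariance.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{wild}]
Fix $\rho\in|\pi|^{\mathbb Q}$ with $|p\pi|<\rho<|\pi|$. For $\tau\in|\pi|^{\mathbb Q}$ with $\rho\leq\tau<|\pi|$, put
\[X_\tau=\{|t^p-\pi|\leq\tau\}\subset\B^1.\]
The function $v=t^p-\pi$ makes $X_\tau$ finite and flat of degree $p$ over the disc $\{|v|\leq\tau\}$.

Consider a point of that disc at which $|v|$ and $|\pi|$ are rationally independent. Since $|t|^p=|\pi|$, the cover is totally ramified there. So there is exactly one point above it, with value group freely generated by $|t|$ and $|v|$. This shows that $X_\tau$ is connected. It also shows that $(\bigcap_{\tau>\rho}X_\tau)-X_\rho$ is a single point, at which $|v|$ is infinitesimally greater than $\rho$. This point makes $N=K(t)$ a test field of rank two.

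Take $F=L((X_\rho)_+)$ and $M=N^h$, and suppose that $D_F(M)=0$. By Lemmas~\ref{union}(2) and~\ref{support}, we have $\colim_{\tau>\rho}F(X_\tau)\simeq F(X_\rho)$. So the identity of $F$ extends to a map $a\colon(X_\tau)_+\to F$ for some $\tau>\rho$. Choose $\sigma\notin|\pi|^{\mathbb Q}$ with $\rho<\sigma<\tau$.

Compose $a$ with the map $F\to G_0$ given by the constant function $1$. The result is a locally constant function on $X_\tau$ which equals $1$ on $X_\rho$, hence everywhere. Its restriction to $X_\tau^\sigma$ is zero, since $X_\rho^\sigma$ is empty and so $\map(F,G_\sigma)=0$. Therefore $X_\tau^\sigma$ is empty.

However, it contains the point $y$ at which $|v|=\sigma$. Indeed, suppose that $t'\in\mathcal H(y)$ satisfies $|t'^p-\pi|<\sigma$. Then $|t'|=|t|$ and $|t'^p-t^p|=\sigma>|p\pi|$. It follows that $|t'-t|^p=\sigma=|v|$. But $|v|$ is not a $p$th power in the value group at $y$. This contradiction shows that $D_F(M)\neq0$.
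\end{proof}

\appendix

\section{Polytopal domains}

Let $H$ be a complete extension of $K$ of rank one. A \emph{polytopal domain} is a subspace of the $m$-dimensional analytic torus over $H$ defined by finitely many inequalities $|cz^a|\leq1$, among which are $|\pi^nz_i^{\pm1}|\leq1$ for some $n$ and all $i$. The following statement iterates Ayoub's comparison of annuli with their boundary circles~\cite[Section 1.3]{Ay15}.

\begin{proposition}\label{polytope}
An inclusion of non-empty polytopal domains is an equivalence in $\RigSH^{\eff}(H)$, and hence in $\RigSH(H)$.
\end{proposition}

\begin{proof}
We start with relative annuli. Fix a smooth affinoid $W$ and an integer $l>0$. Let $\alpha\leq\beta\leq\beta'$ be functions on $W$, each a maximum or a minimum of the absolute values of finitely many units. Write
\[[\alpha,\beta]=\{\alpha\leq|z|^l\leq\beta\},\qquad[0,\beta]=\{|z|^l\leq\beta\}\]
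for the corresponding subspaces of the affine line over $W$.

The homotopy $z\mapsto sz$, $s\in\B^1$, contracts both $[0,\beta]$ and $[0,\beta']$ onto $W$. So $[0,\beta]\to[0,\beta']$ is an equivalence. The opens $[0,\beta]$ and $[\alpha,\beta']$ cover $[0,\beta']$, and their intersection is $[\alpha,\beta]$. In a stable category the Mayer--Vietoris square is also a pullback, so $[\alpha,\beta]\to[\alpha,\beta']$ is an equivalence. Replacing $z$ by $z^{-1}$, we see that decreasing the lower bound gives an equivalence too.

Now let $A=\{|\pi^n|\leq|z|\leq|\pi^{-n}|\}$. It suffices to show that $U\to A^m$ is an equivalence for every non-empty polytopal domain $U\subset A^m$. We use induction on $m$; the case $m=0$ is trivial.

Include the inequalities of $A^m$ among those of $U$. After raising the inequalities to positive powers, we may assume that the exponent of $z_m$ in each is $0$ or $\pm l$. Those with exponent $\pm l$ say that $\alpha\leq|z_m|^l\leq\beta$, where $\alpha$ is a maximum and $\beta$ is a minimum of absolute values of monomials in $z_1,\dots,z_{m-1}$. The remaining inequalities, together with $\alpha\leq\beta$, define a non-empty polytopal domain $W\subset A^{m-1}$. Over it we have $U=[\alpha,\beta]$. By the case of annuli, $U\to W\times A$ is an equivalence. By the induction hypothesis, so is $W\times A\to A^m$.
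\end{proof}

\end{document}
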